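# Normal form, Coulomb gauges and compactness in non-abelian higher gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gastel proved an analogue of Uhlenbeck's gauge theorem for fake-flat 2- and 3-connections on a ball, and found that these theories are abelian. Non-abelian higher gauge theory drops fake flatness and uses an *adjustment* instead. For every $n$ we determine which Lie $n$-algebras admit a reductive adjustment, and we classify the resulting theories. For theories of compact type we prove Uhlenbeck's Coulomb gauge theorem, including the critical exponent, with no smallness assumption on the higher curvatures. On closed manifolds we prove compactness modulo gauge, finiteness of topological types, and existence of minimizers of higher Yang–Mills energies. The existence theorem includes the conformally invariant case.

## 1. Introduction

### 1.1 Previous results

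Gastel [Ga] asked whether curvature controls a higher connection in a good gauge, as it does in ordinary gauge theory [Uh]. He proved this for fake-flat 2- and 3-connections on a ball. His gauge also shows that these theories are linear, so he doubted that they could have topological implications like those of Yang–Mills theory.

The non-abelian theory uses adjusted connections [SSS1, SS]. The best structural results I know are these.

- Ludewig and Waldorf [LW] solved the existence and classification problem for adjustments of central crossed modules, a case of $n=2$.
- Gagliardo, Saemann and Tellez-Dominguez [GST] derived the adjustment equations for $n=3$.
- Gagliardo, Rist, Saemann and Wolf [GRSW] proved that cyclic skeletal adjusted Lie $n$-algebras with $n>1$ are abelian.
- Adjusted connections on 2-bundles were constructed in [RSW] and identified with trivializations of Chern–Simons 2-gerbes in [TD, Wa].

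I know of no classification for general $n$. Nor do I know of a gauge-fixing theorem, compactness theorem or general variational existence theorem for adjusted connections. This paper proves all four.

### 1.2 Definitions

Algebras are real and graded-commutative, and "cdga" means such an algebra with a differential. We write $A^+$ for the part of positive degree and $QA=A^+/(A^+)^2$. Elements of $(A^+)^2$ are *decomposable*. The *free cdga* on a positively graded space $T$ is $\Lambda(T\oplus dT)$. It has no cohomology in positive degrees.

A *Lie $n$-algebra* $\mathfrak g$ is given by a cdga $\mathrm{CE}(\mathfrak g)=(\Lambda T,\delta)$, with $T=T^1\oplus\dots\oplus T^n$ finite-dimensional. Let $\delta_1$ be the linear part of $\delta$. Let $W$ be the free cdga on $T$, and put $\sigma t=dt-\delta t$. The ideal $I=(\sigma T)$ is the kernel of $W\to\mathrm{CE}(\mathfrak g)$.

Following [GST, §2.2], an *adjustment* is a choice of elements $f_t\in\sigma t+W^+I$, linear in $t$, such that the subalgebra $R$ they generate satisfies
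$$dR^+\subset R^++T^1R^+ .$$
Then $W=\Lambda T\otimes R$ and $I=R^+W$. An *isomorphism of adjusted algebras* is a cdga isomorphism $W\to W'$ taking $R$ onto $R'$.

A *connection* on $X$ is a cdga morphism $A:W\to\Omega(X)$, that is, an arbitrary choice of potentials $A(t)$. Its *curvature* is $A|_R$. Two connections are *gauge equivalent* if they are the ends of a connection on $X\times[0,1]$ whose curvature has no $d\tau$-component. Here $\tau$ is the coordinate on $[0,1]$. This is the integrated form of the usual infinitesimal gauge transformations.

The space $\ker(\delta_1|T^1)$ is dual to an ordinary Lie algebra $\mathfrak k=H^0(\mathfrak g)$. Fix a basis $\theta^i$ of this space. Every connection has an underlying $\mathfrak k$-connection $a=A(\theta)$. In §2.1 we show that $\mathfrak k$ acts on $R$.

The adjustment is *reductive* if each $R^k$ is a completely reducible $\mathfrak k$-module. It has *compact type* if each $R^k$ has an invariant inner product. **If $\mathfrak k$ is semisimple, every adjustment is reductive. If $\mathfrak k$ is compact semisimple, every adjustment has compact type.**

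For compact type, choose an invariant graded space of free generators of $R$, with an invariant inner product. Let $F_k$ be the resulting vector of curvature $k$-forms, and define
$$E_q(A)=\int\sum_{k=2}^{n+1}|F_k|^{q/k}.$$
Different choices give comparable integrands, by weighted homogeneity. In dimension $m$, the energy $E_m$ is conformally invariant. For $n=2$ we have $E_6=\int|F_2|^3+|F_3|^2$, which restricts to Gastel's 2-Yang–Mills energy on fake-flat connections.

### 1.3 Results

For reductive $\mathfrak k$, the algebra of invariant polynomials $\mathrm{Inv}(\mathfrak k)$ is a polynomial algebra on generators $p_i$. We grade it by placing $\mathfrak k^*$ in degree two. A *triple* $(\mathfrak k,\mathcal B,U)$ consists of:

- a reductive Lie algebra $\mathfrak k$;
- a cdga $\mathcal B=\mathrm{Inv}(\mathfrak k)\otimes\Lambda(h_1,\dots,h_J)$ over $\mathrm{Inv}(\mathfrak k)$, with $3\le k_j:=|h_j|\le n+1$, $dp_i=0$ and $dh_j=P_j(p,h_1,\dots,h_{j-1})$, where no $P_j$ contains a monomial consisting of a single $h_l$;
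- a finite-dimensional completely reducible graded $\mathfrak k$-module $U$ in degrees $2,\dots,n$.

**Theorem 1 (classification).**

(a) *Every reductive adjustment has the following normal form for some triple. The algebra $W$ is the free cdga on generators $\theta,b_j,u,s$, where $u$ runs through a basis of $U$ and $s$ through a copy of that basis one degree lower. The algebra $R$ is generated by*
$$\varphi=d\theta+\tfrac12[\theta,\theta],\qquad H_j=db_j+\mathrm{CS}_j,\qquad u,\qquad d_\theta u .$$
*Here $d_\theta$ is the covariant derivative, $\mathrm{CS}_j$ is the explicit expression of §2.3, and $dH_j=P_j(p(\varphi),H)$.*

(b) *This gives a bijection between isomorphism classes of reductively adjusted Lie $n$-algebras and isomorphism classes of triples.*

(c) *A Lie $n$-algebra admits a reductive adjustment if and only if $\mathfrak k$ is reductive and $\mathrm{CE}(\mathfrak g)$ has free generators $\theta,b_j,s,r$, with $|b_j|\ge2$, such that*
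$$\delta\theta=-\tfrac12[\theta,\theta],\qquad \delta b_j=\omega_j(\theta),\qquad \delta s=r,\qquad\delta r=0,\tag{1}$$
*where the $\omega_j$ are primitive invariant cocycles of $\mathfrak k$, possibly zero.*

So every such theory consists of an ordinary connection, a tower of Green–Schwarz couplings, covariant matter forms $u$, and pure gauge forms $s$.

For compact type, $\mathfrak k=\mathfrak k^{ss}\oplus\mathbb R^l$ with $\mathfrak k^{ss}$ compact semisimple. Let $\tilde K$ be the simply connected group of $\mathfrak k$. Let $\mathbb B\subset\mathbb R^m$ be the closed unit ball. A subscript $N$ denotes the normal part of a form on $\partial\mathbb B$.

**Theorem 2 (Coulomb gauge).** *Let $\mathfrak g$ carry an adjustment of compact type, and use generators $t$ as in (1). Let $m\ge3$, $q\ge m$ and $q>n+1$. There are $\varepsilon_0>0$ and a polynomial $\Pi$ with $\Pi(0)=0$ such that the following holds. Every smooth connection $A$ on $\mathbb B$ with $\|F_a^{ss}\|_{L^{m/2}}\le\varepsilon_0$ is gauge equivalent to a smooth connection $A'$ satisfying, for every generator $t$,*
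$$d^*A'(t)=0,\qquad A'(t)_N=0,\qquad \|A'(t)\|_{W^{1,q/(|t|+1)}}\le\Pi\big(E_q(A)^{1/q}\big).$$
*Moreover $\|a'^{ss}\|_{L^m}\le C\varepsilon_0$. Under these conditions the pair $(a',A'|_R)$ is unique up to a constant element of $\tilde K$, and it determines $A'$.*

The smallness hypothesis is automatic for fake-flat connections, in agreement with Gastel's theorem. It is also automatic when $\mathfrak k$ is abelian.

For the global results we take $U=0$, since the matter forms are themselves curvature components and need no gauge fixing. Fix a compact connected group $K$ with Lie algebra $\mathfrak k$, and a quantization of the higher charges. Section 4 defines quantizations and *fields*, meaning higher bundles with connection. It also defines the field $\phi+y$ obtained by adding a potential $y=(\alpha,b_1,\dots,b_J)$ to a field $\phi$. Potentials lie in
$$\mathcal A_q(\phi)=W^{1,q/2}\Omega^1(M,\mathrm{ad}P)\times\prod_jW^{1,q/k_j}\Omega^{k_j-1}(M),$$
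where $P$ is the $K$-bundle of $\phi$.

In Theorems 3 and 4, $M$ is a closed connected Riemannian manifold of dimension $m\ge3$. We assume $n\ge2$, $q\ge m$ and $q>n+1$.

**Theorem 3 (compactness).** *Let $\phi_i$ be smooth fields on $M$, on arbitrary bundles, with bounded $E_q$. Assume one of the following:*

1. *$q>m$;*
2. *$K$ is a torus;*
3. *$q=m$ and the measures $|F_{a_i}|^{m/2}\,d\mathrm{vol}$ converge weakly to a measure without atoms.*

*Then, along a subsequence, $\phi_i$ is gauge equivalent to $\phi_*+y_i$ for one fixed smooth field $\phi_*$. The $y_i$ are smooth, their higher components are coclosed, and they converge weakly in $\mathcal A_q(\phi_*)$. The curvatures converge weakly to those of the limit. In cases 1 and 2, only finitely many topological types occur below any energy level.*

In particular, no hypothesis on concentration of the higher curvatures is needed.

**Theorem 4 (minimizers).** *If $q>m$, or if $q=m$ and $\pi_{m-1}(K)=0$, then the infimum of $E_q$ in every topological type is attained by a Sobolev field $\phi_*+y$ of that type. For $q=m$ and arbitrary $K$, the same holds once types that differ by a modification inside a ball are identified. The minimizers are weak solutions of the Euler–Lagrange equations.*

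For example, take $K=E_8\times E_8$ with $dH=\langle F',F'\rangle-\langle F'',F''\rangle$, integrally normalized. Since $\pi_5(E_8)=0$, every such 2-bundle over a closed Riemannian six-manifold carries a minimizer of the conformally invariant energy $\int|F|^3+|H|^2$. The minimizer is not fake-flat when the common characteristic class of the two $E_8$-bundles is not torsion.

I do not prove smoothness of minimizers, and I do not classify non-reductive adjustments. In particular, the results of [LW] for non-reductive $\mathfrak k$ are not contained in Theorem 1.

**Sources of the methods.** Section 2 adapts Sullivan's splitting of a free algebra into minimal and contractible parts [FHT] to Cartan's equivariant differential. The description of potentials by paths of curvatures is used in [FSS, Gi], and invariant fluxes of adjusted theories are considered in [AKL]. The induction in §5 resembles arguments of quantitative homotopy theory [Ma]. Theorem 4 is modelled on Sedlacek's theorem [Se].

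## 2. Proof of Theorem 1

### 2.1 The action of $\mathfrak k$

Let $Z=\ker(\delta_1|T^1)$. For $\theta\in Z$, the $T^1T^2$-component of $\delta^2\theta=0$ shows that $\delta\theta\in\Lambda^2Z$. So $\delta\theta^i=-\frac12c^i_{jk}\theta^j\theta^k$ defines the Lie algebra $\mathfrak k$. Put $\varphi^i=\sigma\theta^i$. These elements lie in $R$, because $W^+I$ vanishes in degree two. Let $\Phi$ be their span.

For $x\in R$, write $dx=Dx+\sum t^iL_ix$, summed over a basis of $T^1$. Here $D$ and $L_i$ are derivations of $R$ of degrees one and zero. The $T^2\otimes R$-component of $d^2x=0$ is $\sum\delta_1t^i\otimes L_ix=0$. So only $Z$ contributes:
$$dx=Dx+\theta^iL_ix.\tag{2}$$
Sorting the rest of $d^2x=0$ by degree in $\theta$ gives
$$[L_i,L_j]=c_{ij}^kL_k,\qquad[L_i,D]=0,\qquad D^2=-\varphi^iL_i.\tag{3}$$
Thus $\mathfrak k$ acts on $R$. By the ordinary Bianchi identity, $D\Phi=0$ and $\Phi$ is the coadjoint module. Hence a reductive adjustment forces $\mathfrak k$ to be reductive.

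We have $QR=\sigma T$, and $D$ induces on it the differential $D_1\sigma t=-\sigma\delta_1t$.

### 2.2 Integrating Bianchi identities

Let $C$ be a cdga. On $C[\tau,d\tau]$, let $\int_0^\tau$ send $x(\tau)+d\tau\,y(\tau)$ to $\int_0^\tau y$. Then $d\int_0^\tau+\int_0^\tau d=\mathrm{id}-\mathrm{ev}_0$. The same holds for smooth forms on $X\times[0,1]$. Write $\iota_\tau$ for contraction with $\partial_\tau$.

Suppose we are given closed elements $\hat p_i\in C[\tau,d\tau]$, elements $H_j^0\in C$ with $dH^0_j=P_j(\hat p|_0,H^0)$, and elements $b_j\in C^{k_j-1}$. Define recursively
$$\hat H_j=H_j^0+d(\tau b_j)+\int_0^\tau P_j(\hat p,\hat H).\tag{4}$$
By induction $P_j(\hat p,\hat H)$ is closed. The homotopy formula then shows that (4) is the unique solution of
$$d\hat H_j=P_j(\hat p,\hat H),\qquad \hat H_j|_0=H^0_j,\qquad\iota_\tau\hat H_j=b_j.$$

### 2.3 The model of a triple

Let $cs_i\in\Lambda(\theta,\varphi)$ be the standard Chern–Simons element, with $d\,cs_i=p_i(\varphi)$. By Cartan's transgression theorem, the cocycles $cs_i|_{\varphi=0}$ form a basis of the primitive invariant cocycles [GHV]. If $|p_i|\ge4$, then $cs_i$ is decomposable.

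Given a triple, let $W'$ be the free cdga on $\theta,b_j,u,s$, with $|b_j|=k_j-1$. Apply (4) with $\hat p_i=d(\tau\,cs_i)$ and $H^0=0$. Set
$$\mathrm{CS}_j=\int_0^1P_j(\hat p,\hat H),\qquad H_j=\hat H_j|_1=db_j+\mathrm{CS}_j .$$
Then $dH_j=P_j(p,H)$. The element $\mathrm{CS}_j$ involves only $\theta,b_1,\dots,b_{j-1}$ and their differentials.

Let $\ell_j$ be the linear part of $P_j$. It is a combination of generators $p_i$ of degree at least four. Hence $\mathrm{CS}_j$ is decomposable. Put $z_j=db_j+\ell_j(cs)$ and write $\hat H_j=H_j(\tau)+d\tau\,b_j$. Then
$$H_j(\tau)=\tau z_j+\int_0^\tau(P_j-\ell_j)(\hat p,\hat H).$$
Each term in the $d\tau$-component of the integrand contains a factor $cs_i$ or $b_l$. It also contains at least one factor $\tau p_i$ or $H_l(\tau)$ with $l<j$. By induction, the coefficients of $H_j(\tau)-\tau z_j$ lie in $W'^+\cdot(\varphi,z_1,\dots,z_{j-1})$. In particular,
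$$H_j-z_j\in W'^+\cdot(\varphi,z_1,\dots,z_{j-1}).\tag{5}$$

Now put $r=ds-u$ and $\omega_j=-\ell_j(cs)|_{\varphi=0}$. Then $W'$ is the algebra $W$ of the Lie $n$-algebra (1), and $I=(\varphi,z,u,du)$. Define $d_\theta u=du-\theta^iL_iu$. By (5), the elements $\varphi,\ H_j,\ u,\ -d_\theta u$ agree with $\sigma\theta,\ \sigma b_j,\ \sigma s,\ \sigma r$ modulo $W'^+I$. Also
$$d(d_\theta u)=-\varphi^iL_iu+\theta^i\,d_\theta(L_iu).$$
So these elements define an adjustment. It is reductive, because tensor products of finite-dimensional completely reducible modules are completely reducible in characteristic zero.

### 2.4 Normalizing the curvatures

Consider any reductive adjustment. Choose an equivariant decomposition
$$QR=\Phi\oplus\mathcal H\oplus U\oplus D_1U,\qquad \ker D_1=\Phi\oplus\mathcal H\oplus D_1U.$$
The space $\mathcal H$ lies in degrees at least three. Lift $\mathcal H$ and $U$ equivariantly to $R^+$. Then
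$$R=\Lambda(\Phi\oplus\mathcal H\oplus U\oplus DU).$$

*Claim 1: $\mathfrak k$ acts trivially on $\mathcal H$.*

By (3), the ideal $(U,DU)$ is stable under $D$. On the quotient $\Lambda(\Phi\oplus\mathcal H)$, the derivation $D$ strictly raises word length. So for $h\in\mathcal H$, the element $D^2h$ has word length at least three in the quotient. But $D^2h=-\varphi^iL_ih$ lies in $\Phi\otimes\mathcal H$. Hence it vanishes, and every $L_ih$ is zero.

*Claim 2: the lift of $\mathcal H$ can be chosen so that $D\mathcal H\subset\mathrm{Inv}(\mathfrak k)\otimes\Lambda\mathcal H$.*

Assume this in degrees below $k$. The algebra
$$R_{<}=\Lambda(\Phi\oplus\mathcal H^{<k}\oplus U\oplus DU)$$
is then stable under $D$. Define an equivariant derivation $\lambda$ of $R_<$, of degree $-1$, by $\lambda(Du)=u$ and $\lambda=0$ on $\Phi$, $\mathcal H^{<k}$ and $U$. Checking on generators with (3), we find
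$$D\lambda+\lambda D=N,\tag{6}$$
where $N$ counts the factors from $U\oplus DU$. Both $D$ and $\mathfrak k$ preserve this count.

Let $h$ belong to a basis of $\mathcal H^k$. Then $Dh$ is decomposable, and all generators of $R$ have degree at least two, so $Dh\in R_<$. By Claim 1 and (3), $Dh$ is invariant and $D$-closed.

Write $Dh=\sum_{l\ge0}x_l$ with $Nx_l=lx_l$. Each $x_l$ is invariant and closed. So (6) gives $x_l=D\lambda x_l/l$ for $l\ge1$. Replace $h$ by $h-\sum_{l\ge1}\lambda x_l/l$. The correction is invariant and decomposable, and now $Dh=x_0\in\mathrm{Inv}(\mathfrak k)\otimes\Lambda\mathcal H^{<k}$. This proves Claim 2.

We obtain a triple with $\mathcal B=\mathrm{Inv}(\mathfrak k)\otimes\Lambda\mathcal H$. Identity (6) now holds on all of $R$. On the invariant subalgebra $R^{\mathfrak k}$ we have $D=d$. Hence
$$\mathcal B\hookrightarrow R^{\mathfrak k}\ \text{ is a quasi-isomorphism.}\tag{7}$$

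### 2.5 Normalizing the potentials

Let $W'$ be the model of this triple, for any choice of generators $p_i,h_j$ of $\mathcal B$. We define a cdga morphism $W'\to W$.

Send $\theta$ and $u$ to the elements of the same name. Send the generator $s$ paired with $u$ to the element of $T$ with $\sigma s=u$ in $QR$.

Suppose the images of $b_1,\dots,b_{j-1}$ have been chosen so that $H_l\mapsto h_l$ for $l<j$. Then $h_j-\mathrm{CS}_j$ is closed in $W$, hence exact. Send $b_j$ to a primitive of it. Then $H_j\mapsto h_j$. Also $d_\theta u\mapsto Du$ by (2). So the curvature algebra of $W'$ maps onto $R$.

We show that $W'\to W$ is onto. Identify $QW/QR$ with $T$, and let $\bar b_j\in T$ be the image of $b_j$. Since $\mathrm{CS}_j$ is decomposable, $db_j=h_j$ in $QW$. Therefore $\sigma\bar b_j\equiv h_j$ modulo $D_1U$.

The isomorphism $\sigma:T\to QR$ thus takes the images of $\theta,\ b_j,\ s,\ ds$ to
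$$\varphi,\qquad h_j \bmod D_1U,\qquad u,\qquad -D_1u.$$
These span $QR$. So $W'\to W$ is onto on indecomposables, hence onto. The two algebras have the same number of free generators in each degree, so the map is an isomorphism. This proves (a).

### 2.6 Parts (b) and (c)

An isomorphism of adjusted algebras preserves $T^1=W^1$ and $I$. It therefore preserves $\mathfrak k$, $\Phi$, $D$ and the action on $R$. It preserves $U\cong QR/\ker D_1$.

By (7), $\mathcal B$ is the minimal relative Sullivan model of $\mathrm{Inv}(\mathfrak k)\to R^{\mathfrak k}$. Such a model is unique up to isomorphism over $\mathrm{Inv}(\mathfrak k)$ [FHT, Theorem 14.12]. So the triple is an invariant. Every triple occurs by §2.3, and it determines the adjusted algebra by §2.5. This proves (b).

Necessity in (c) follows from (a), since $W'/I$ has the form (1). Conversely, given (1), choose $P_j$ linear in the $p_i$ with $-P_j(cs)|_{\varphi=0}=\omega_j$, and let $\mathfrak k$ act trivially on $U$. Then §2.3 gives a reductive adjustment.

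Finally, a change of free generators of $\Lambda T$ extends to $W$ and preserves $T^1$ and $I$. Modulo $W^+I$, it changes the elements $\sigma t$ linearly. So adjustments carry over from one set of generators to another. This proves (c). ∎

**Example.** The Lie 3-algebra with $\delta x_2=0$ and $\delta x_3=x_2^2$ has no adjustment at all. Indeed $\mathfrak k=0$, so (1) would make the cohomology of $\mathrm{CE}(\mathfrak g)$ a free algebra. But this cohomology is $\mathbb R[x_2]/(x_2^2)$.

**Example (reductivity cannot be dropped).** Take $\theta^i,s_i$ of degree one and $r_i,b$ of degree two, for $i=1,2,3$. Let $\delta\theta^i=0$, $\delta s_i=r_i$ and $\delta b=\frac13\epsilon_{ijk}\theta^i\theta^j\theta^k$. Put
$$u_i=\sigma s_i,\qquad v_i=du_i+\epsilon_{ijk}\theta^j\varphi^k,\qquad h=\sigma b+\theta^iu_i.$$
Then $dv_i=0$ and $dh=\varphi^iu_i-\theta^iv_i$, so $\varphi,u,-v,h$ define an adjustment. Here $\mathfrak k=\mathbb R^3$, which has no primitive 3-cocycle. Since $\theta^1\theta^2\theta^3$ is exact in $\mathrm{CE}(\mathfrak g)$, this algebra is not of the form (1).

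## 3. Proof of Theorem 2

Use generators as in (1), together with the given adjustment. Let $W_0=\Lambda(\theta)\otimes R$. Let $W_k$ be generated by $W_0$, all $b$ and $s$ of degree at most $k$, and the corresponding elements $r=\delta s$.

For $|t|=k$, the element $\sigma t\in I$ has degree $k+1$. Each of its monomials contains a curvature factor of degree at least two. Hence $\sigma t\in R\otimes\Lambda T^{\le k-1}\subset W_{k-1}$. By induction each $W_k$ is a sub-cdga, and for $|b|=|s|=k$,
$$db\in W_{k-1},\qquad ds-r=\sigma s\in W_{k-1},\qquad dr=-d\sigma s\in W_{k-1}.\tag{8}$$

The action of $\mathfrak k$ on $R$ integrates to $\tilde K$. By (2) and (3), a smooth map $g:X\to\tilde K$ acts on cdga morphisms $A:W_0\to\Omega(X)$ by
$$a\mapsto g^{-1}ag+g^{-1}dg,\qquad A(x)\mapsto A(gx)\quad(x\in R).$$
This action preserves the energy density.

**Lemma 3.1.** *Two connections $A_0,A_1$ on $\mathbb B$ are gauge equivalent if and only if their restrictions to $W_0$ differ by a smooth map $g:\mathbb B\to\tilde K$.*

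*Proof.* Let $\hat A$ be a gauge equivalence. Act on $\hat A|_{W_0}$ by parallel transport in the $\tau$-direction, so that $\iota_\tau\hat a=0$. Since the curvature has no $d\tau$-component, we get $\partial_\tau\hat a=0$. Then (2) gives $\partial_\tau\hat A(x)=0$ for $x\in R$. This proves necessity.

Conversely, join $1$ to $g$ by a smooth homotopy, and let it act on the pull-back of $A_0|_{W_0}$. This gives a morphism $\hat A:W_0\to\Omega(\mathbb B\times[0,1])$. It has the right ends, and its curvature has no $d\tau$-component. We extend it over each $W_k$ in turn, using (8). Put
$$\hat A(s)=(1-\tau)A_0(s)+\tau A_1(s),\qquad\hat A(r)=d\hat A(s)-\hat A(\sigma s).$$

For a generator $b$, the form $\hat A(db)$ is already defined and is closed. Let $\gamma$ be a primitive of it. For $i=0,1$, the form $A_i(b)-\gamma|_i$ is closed of positive degree on $\mathbb B$, so it equals $d\eta_i$ for some $\eta_i$. Put $\hat A(b)=\gamma+d((1-\tau)\eta_0+\tau\eta_1)$. ∎

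We use two standard results.

**Hodge theory** [Sc]. If $w$ is a smooth closed form of degree at least two on $\mathbb B$, there is a unique smooth form $Gw$ with
$$dGw=w,\qquad d^*Gw=0,\qquad (Gw)_N=0.$$
It satisfies $\|Gw\|_{W^{1,p}}\le C_p\|w\|_{L^p}$ for $1<p<\infty$.

**Uhlenbeck's theorem** [Uh, We]. For a compact group, a connection on $\mathbb B$ with small $\|F\|_{L^{m/2}}$ has a gauge in which $d^*a=0$, $a_N=0$ and $\|a\|_{W^{1,m/2}}\le C\|F\|_{L^{m/2}}$. For a smooth connection this gauge is smooth, by elliptic regularity.

In Uhlenbeck's gauge, put $p=q/2$. The Hodge estimate and the Gagliardo–Nirenberg inequality give
$$\|a\|_{W^{1,p}}\le C\|F\|_{L^p}+C\|a\|_{L^{2p}}^2\le C\|F\|_{L^p}+C\|a\|_{L^m}\|a\|_{W^{1,p}}.$$
The last term can be absorbed when $\varepsilon_0$ is small.

*Existence.* Apply Uhlenbeck's theorem to $a^{ss}$ and Hodge theory to the central part of $a$. Let $A'|_{W_0}$ be the resulting transform of $A|_{W_0}$. Extend from $W_{k-1}$ to $W_k$ by
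$$A'(b)=G\,A'(db),\qquad A'(r)=-G\,A'(d\sigma s),\qquad A'(s)=G\big(A'(\sigma s)+A'(r)\big).\tag{9}$$
The three arguments of $G$ are closed. By (8), this defines a cdga morphism. It satisfies the Coulomb and boundary conditions, and it is gauge equivalent to $A$ by Lemma 3.1.

*Estimates.* Give a $k$-form the norm of $L^{q/k}$. By Hölder's inequality, wedge products are bounded in these norms. A curvature $k$-form has norm at most $CE_q^{k/q}$. Since $q\ge m$, we have
$$W^{1,q/(k+1)}\subset L^{q/k}\qquad(1\le k\le n).\tag{10}$$
Each argument of $G$ in (9) is a polynomial without constant term in forms already estimated. Its degree is at most $n+1<q$, so the Hodge estimate applies. Induction gives the polynomial $\Pi$.

*Uniqueness.* The Coulomb and boundary conditions force (9), so $A'|_{W_0}$ determines $A'$. By Lemma 3.1, two choices $A',A''$ differ on $W_0$ by some $g$. The central part of $g$ is harmonic with zero Neumann data, hence constant.

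View the semisimple part as a unitary matrix, with mean value $\bar g$. It satisfies $dg=ga''-a'g$. The form $\bar ga''-a'\bar g$ is coclosed with zero normal part, so it is orthogonal to $dg$. The Sobolev–Poincaré inequality gives
$$\|dg\|_{L^2}^2=\int\big\langle dg,(g-\bar g)a''-a'(g-\bar g)\big\rangle\le C\varepsilon_0\|dg\|_{L^2}^2.$$
So $g$ is constant when $\varepsilon_0$ is small. ∎

Any other generators of $\mathrm{CE}(\mathfrak g)$ are polynomials in those of (1). By (10) and the product rule, they satisfy Sobolev estimates of the same form.

## 4. Fields on closed manifolds

Globally, a Green–Schwarz coupling is a trivialization of a differential characteristic class [SSS2, FSS, TD, Wa]. We express this with the cochains of Hopkins and Singer [HS].

Let $X$ range over compact manifolds with corners. Cochains are normalized smooth singular cochains, with coboundary $d$. Forms are regarded as real cochains by integration. Realize $BK$ as a union of quotients of Stiefel manifolds by $K$. A smooth map to $BK$ means a smooth map to one of these quotients.

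A *field of level* $0$ on $X$ is a smooth map $\chi:X\to BK$ together with a connection $a$ on $\chi^*EK$.

Suppose fields $\psi$ of level $j-1$ have been defined, and that they carry forms $H_1,\dots,H_{j-1}$. Write $P_j(\psi)=P_j(p(F_a),H)$. A *quantization at level $j$* is a rule, commuting with pull-back, that assigns to each $\psi$ an integral cocycle $\kappa_j(\psi)$ and a real cochain $\eta_j(\psi)$ with
$$d\eta_j(\psi)=P_j(\psi)-\kappa_j(\psi).$$
A *field of level* $j$ is a tuple $(\psi,c,e,H_j)$ with
$$c\in C^{k_j}(X;\mathbb Z),\qquad e\in C^{k_j-1}(X;\mathbb R),\qquad H_j\in\Omega^{k_j}(X),$$
$$dc=\kappa_j(\psi),\qquad de=H_j-c-\eta_j(\psi).\tag{11}$$
These equations imply $dH_j=P_j(\psi)$. We fix a quantization at each level. A *field* is a field of level $J$.

Two lifts of the same $\psi$ differ by a *differential cocycle*, meaning a triple $(c,e,H)$ with $dc=0$ and $de=H-c$. Adding a differential cocycle to a lift gives another lift.

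A field on $M\times[0,1]$ is a *path* between its ends. It is a *gauge path* if $F_a$ and all $H_j$ have no $d\tau$-component. *Topological type* and *gauge equivalence* are the equivalence relations generated by paths and by gauge paths, respectively. Gauge paths preserve the energy density.

At level zero, gauge equivalence is isomorphism of bundles with connection. One direction is parallel transport. The other holds because any two classifying maps of a bundle are equivariantly homotopic.

**Remark** (for orientation; not used below). Fields of level $j$ on standard simplices form a simplicial set $Y_j$, and $Y_0\simeq BK$. A quantization at level $j$ is a pair of cochains on $Y_{j-1}$. It exists exactly when $P_j$ has integral periods there. The space $Y_j$ is then the homotopy fibre of $\kappa_j$. By the Hirsch lemma, every finite tower of principal $K(\mathbb Z,k)$-fibrations over $BK$ with $k\ge3$ arises in this way, if we allow terms $h_l$ in the $P_j$. Sections 4–6 remain valid with such terms.

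**Lemma 4.1 (extension).** *Let $Z$ be a simplicial subset of the smooth singular set of $X$, with*
$$H^{k_j+1}(X,Z;\mathbb Z)=0=H^{k_j}(X,Z;\mathbb R).$$
*Let $\psi$ be a field of level $j-1$ on $X$, and let $dH_j=P_j(\psi)$. Then every solution $(c,e)$ of (11) on $Z$ extends to $X$.*

*Proof.* Extend $c$ arbitrarily. Then $\kappa_j(\psi)-dc$ is a relative cocycle, hence a relative coboundary, so we can correct $c$. Next extend $e$ arbitrarily. Then $H_j-c-\eta_j(\psi)-de$ is a relative cocycle, and we correct $e$ in the same way. ∎

Apply the lemma to $\mathbb B$, and to $\mathbb B\times[0,1]$ relative to its ends. It shows that gauge classes of fields on $\mathbb B$ are solutions $(a,H)$ of the Bianchi identities modulo ordinary gauge transformations. So on a ball they agree with the gauge classes of §3.

Together with (4), the lemma also gives a **lifting property**. Let $\Psi$ be a path of level $j-1$ with one end lifted to level $j$, and let $b\in\Omega^{k_j-1}(M)$. Then the lift extends over $\Psi$ with $\iota_\tau\hat H_j=b$. Taking $b=0$, gauge paths lift to gauge paths.

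Let $\phi$ be a field and $y=(\alpha,b_1,\dots,b_J)$ a smooth potential. A *straight path* from $\phi$ with potential $y$ is a path with $\chi$ independent of $\tau$, with connection $a+\tau\alpha$, and with $\iota_\tau\hat H_j=b_j$. It exists by the lifting property. Its forms are given by (4), and we call its end $\phi+y$.

This end is unique up to gauge equivalence. To see this, place two straight paths on opposite faces of $M\times[0,1]^2$, and place the pull-back of $\phi$ on the face $\tau=0$. Extend the level-zero field and the forms constantly in the new variable. Lemma 4.1 extends the cochains. The face $\tau=1$ is then a gauge path.

**Lemma 4.2.** *The curvature $k$-forms of $\phi+y$ extend to polynomial maps $\mathcal A_q(\phi)\to L^{q/k}$. These maps are continuous and sequentially weakly continuous.*

*Proof.* By (4), the curvatures are locally wedge polynomials in the scalar component forms of $y$ and $dy$, with smooth coefficients. Continuity follows from (10) and Hölder's inequality.

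Let $y_i\rightharpoonup y$. Products of undifferentiated factors converge in measure, by Rellich's theorem. They are also bounded in $L^{q/\deg}$. By Egorov's theorem, multiplication by such products preserves weak convergence, since the final exponent $q/k$ exceeds one.

It remains to treat products of differentiated factors. These converge by induction on their number, using
$$dy^1\wedge\dots\wedge dy^l=d(y^1\wedge dy^2\wedge\dots\wedge dy^l)$$
and boundedness in $L^{q/\deg}$. ∎

## 5. Proof of Theorem 3

### 5.1 Level zero

The next lemma belongs to ordinary gauge theory. The continuity of critical Coulomb transition functions used in it is known [Ri, Si]. We include a proof because we need a uniform global bound.

**Lemma 5.1.** *In each case of Theorem 3, after passing to a subsequence, the $K$-bundles can be smoothly identified so that $a_i-a_1$ is bounded in $W^{1,q/2}$.*

*Proof. Case 3.* Embed $K$ in a unitary group and fix a small $\varepsilon$. Choose finitely many small geodesic balls $B_\alpha$ whose concentric half-balls cover $M$, with $\|F_{a_i}\|_{L^{m/2}(B_\alpha)}\le\varepsilon$ for large $i$. This is possible because the limit measure has no atoms.

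Uhlenbeck's theorem gives Coulomb potentials $a_\alpha$ whose scale-invariant $W^{1,m/2}$-norms are at most $C\varepsilon$. Their norms in the Lorentz space $L^{m,m/2}$ are then also at most $C\varepsilon$. A transition function $g=g^i_{\alpha\beta}$ satisfies
$$dg=ga_\beta-a_\alpha g,\qquad|\Delta g|\le C(|a_\alpha|+|a_\beta|)\,|dg|.$$
The first equation bounds $g$ in $W^{2,m/2}$ and gives $\|dg\|_{L^{m,m/2}}\le C\varepsilon$.

Suppose $dg\in L^{m,s}$, and put $1/s'=\min(1,1/s+2/m)$. Hölder's inequality gives $\Delta g\in L^{m/2,s'}$. The interior estimate then gives $dg\in L^{m,s'}$ on a smaller ball. After finitely many steps we reach $L^{m,1}$, and the $L^{m,1}$-norm of the gradient controls oscillation. These estimates are scale-invariant. So $g$ has oscillation at most $C\varepsilon$ on every ball whose double lies in $B_\alpha\cap B_\beta$.

Cover the closed overlaps of the half-balls by finitely many such balls. Pass to a subsequence along which the values at their centres converge, and renumber. Then $|g^i_{\alpha\beta}-g^1_{\alpha\beta}|\le C\varepsilon$ on these overlaps.

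Let $\zeta_\gamma$ be a partition of unity for the half-balls. The matrix $\sum_\gamma\zeta_\gamma\,g^i_{\alpha\gamma}g^1_{\gamma\alpha}$ is within $C\varepsilon$ of the identity. Let $u_\alpha$ be its nearest-point projection to $K$. This projection commutes with left and right multiplication by $K$, so
$$u_\alpha=g^i_{\alpha\beta}\,u_\beta\,g^1_{\beta\alpha}.$$
Thus the $u_\alpha$ define a smooth bundle isomorphism. They are bounded in $W^{2,m/2}\cap L^\infty$, so the transformed connections are bounded in $W^{1,m/2}$.

*Case 1.* By Hölder's inequality, a weak limit of $|F_{a_i}|^{m/2}\,d\mathrm{vol}$ has no atoms. So the preceding argument identifies the bundles along a subsequence. Now apply Uhlenbeck's weak compactness theorem [Uh, We]. It says that on a fixed bundle, for $p>m/2$, a sequence with $L^p$-bounded curvature has a subsequence that is bounded in $W^{1,p}$ after $W^{2,p}$ gauge transformations. These transformations can be approximated by smooth ones.

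*Case 2.* The Chern classes are bounded, so they are constant along a subsequence. Gauge transformations remove the exact part of $a_i-a_1$ and reduce its harmonic part modulo a full lattice. The coexact part is bounded by the Hodge estimate. ∎

### 5.2 The inductive step

Let $\phi_i$ have level $j$, and put $k=k_j$. Assume that their truncations to level $j-1$ are gauge equivalent to the ends of straight paths $\Psi_i$. Assume that these paths start at one field $\psi_*$ and have bounded potentials $y_i$. Since gauge paths lift, we may assume that the truncation of $\phi_i$ equals the end of $\Psi_i$.

Lift $\Psi_i$ to a path $\Phi_i$ that ends at $\phi_i$ and has $\iota_\tau\hat H_j=0$. It starts at a field $(\psi_*,c_i,e_i,H_i')$ with
$$H_i'=H_j(\phi_i)-\int_0^1P_j(\Psi_i).\tag{12}$$
By (10) and Hölder's inequality, $H_i'$ is bounded in $L^{q/k}$.

Consider the differential cocycle
$$(c,e,H)=(c_i-c_1,\ e_i-e_1,\ H'_i-H'_1).$$
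The real class of $c$ is $[H]$, which is bounded. Since $H^k(M;\mathbb Z)$ is finitely generated, the integral class of $c$ takes finitely many values. After passing to a subsequence and renumbering, $c=d\nu$ for an integral cochain $\nu$.

By Hodge theory, $H=db'$ with $b'$ smooth, coexact and bounded in $W^{1,q/k}$. The cochain $e+\nu-b'$ is closed. The integral classes form a full lattice in $H^{k-1}(M;\mathbb R)$. So we can write
$$e+\nu-b'=\gamma+z+dw,$$
where $z$ is an integral cocycle and $\gamma$ is a harmonic form in a fixed bounded set. Put $b=b'+\gamma$, and replace $\nu$ by $\nu-z$. Then
$$(c,e,H)=(d\nu,\ b-\nu+dw,\ db),\tag{13}$$
with $b$ coclosed and bounded in $W^{1,q/k}$.

Extend $\nu$ and $w$ from $M\times\{0\}$ to cochains $\tilde\nu$ and $\tilde w$ on $M\times[0,1]$ that vanish on $M\times\{1\}$. Subtract from $\Phi_i$ the differential cocycle
$$\big(d\tilde\nu,\ \ (1-\tau)b-\tilde\nu+d\tilde w,\ \ d((1-\tau)b)\big).$$
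The new path still ends at $\phi_i$. By (13), it starts at $\phi_*=(\psi_*,c_1,e_1,H'_1)$. It satisfies $\iota_\tau\hat H_j=b$. So it is a straight path with the bounded potential $(y_i,b)$.

Induction from Lemma 5.1 gives bounded potentials at level $J$. A subsequence converges weakly, and Lemma 4.2 gives convergence of the curvatures.

All fields in this subsequence have the topological type of $\phi_*$. So in cases 1 and 2, no sequence of bounded energy can have pairwise distinct types. This proves the finiteness statement. ∎

## 6. Proof of Theorem 4

### 6.1 The direct method

Let $\mathcal C$ be a union of topological types. Suppose that a minimizing sequence of smooth fields in $\mathcal C$ satisfies a hypothesis of Theorem 3. We obtain $\phi_*\in\mathcal C$ and $y_i\rightharpoonup y$. By Lemma 4.2 and convexity,
$$E_q(\phi_*+y)\le\inf_{\mathcal C}E_q.$$

Smooth potentials are dense in $\mathcal A_q(\phi_*)$, and they give fields in $\mathcal C$. Since $E_q$ is continuous, equality holds, and $y$ minimizes on $\mathcal A_q(\phi_*)$. All exponents $q/k$ exceed one, so $E_q$ is $C^1$ and $y$ is a critical point. This settles the case $q>m$.

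Now let $q=m$, so that $m\ge4$ and every $k_j\le m-1$. Let $\mathcal C$ be the smallest class that contains a given field and is closed under paths and under modifications inside a ball. We show that a minimizing sequence in $\mathcal C$ does not concentrate. Case 3 of Theorem 3 then applies.

### 6.2 Small fields on a sphere

Let $0$ denote a field pulled back from a point. Its forms and its normalized cochains all vanish.

**Lemma 6.1.** *Let $\psi_i$ be fields on $S^{m-1}$ with $E_m(\psi_i)\to0$. Along a subsequence, $\psi_i$ is gauge equivalent to $0+y_i$, where each component of $y_i$ and $dy_i$ tends to zero in $L^{m/\deg}$.*

*Proof.* The exponent $m$ exceeds the dimension of the sphere. By Lemma 5.1, a subsequence of the $K$-connections converges modulo gauge, weakly in $W^{1,m/2}$ and strongly in $L^m$. The limit is flat, hence trivial, because the sphere is simply connected.

Approximate a trivializing gauge by smooth ones. This gives smooth connection forms $\alpha_i\to0$ in $L^m$. Then $d\alpha_i=F_{\alpha_i}-\frac12[\alpha_i,\alpha_i]\to0$ in $L^{m/2}$.

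Now repeat §5.2 with $\psi_*=0$, comparing each lift with the zero lift. By (12) and induction, $H_i'\to0$ in $L^{m/k_j}$. The group $H^{k_j}(S^{m-1};\mathbb Z)$ has no torsion, so $c_i$ is exact for large $i$. There are no nonzero harmonic $(k_j-1)$-forms, because $2\le k_j-1\le m-2$. So the form $b$ in (13) is the coexact primitive of $H'_i$. It tends to zero in $W^{1,m/k_j}\subset L^{m/(k_j-1)}$. ∎

### 6.3 Minimizing sequences do not concentrate

Let $\phi_i$ be a minimizing sequence in $\mathcal C$ whose energy measures converge to $\mu$. Suppose $\mu(\{x\})=\mu_0>0$.

Choose radii $\rho_i\to0$ so slowly that the energy in $B_{\rho_i}(x)$ tends to $\mu_0$ and the energy in $B_{2\rho_i}(x)\setminus B_{\rho_i}(x)$ tends to zero. By Fubini's theorem and scale invariance, there are radii $\rho_i'\in[\rho_i,2\rho_i]$ with the following property. The restriction $\psi_i$ of $\phi_i$ to $\partial B_{\rho_i'}(x)$, rescaled to the unit sphere, satisfies $E_m(\psi_i)\to0$.

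Apply Lemma 6.1, and fill the rescaled ball as follows.

- On the ball of radius $1/2$, use the field $0$.
- Between radii $1/2$ and $3/4$, use the straight path from $0$ to $0+y_i$.
- Between radii $3/4$ and $1$, use a finite chain of gauge paths from $0+y_i$ to $\psi_i$.

Reparametrize each path so that it is stationary near its ends, using a fixed reparametrization for the straight path.

The energy of the straight path tends to zero, by (4) and Hölder's inequality. On the gauge paths, the curvature has no radial component and its norm is comparable to that of $\psi_i$. So their total energy also tends to zero, whatever their number and parametrization.

Outside $B_{\rho_i'}(x)$, pull back $\phi_i$ by a radial map with uniformly bounded derivative. Choose this map to be the projection to the sphere near the sphere, and the identity outside a thin collar. Since $\phi_i$ is smooth, the collar can be taken so thin that the extra energy is at most $1/i$.

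The pieces agree on overlapping collars, so the level-zero fields and the forms glue smoothly. The cochains are defined on the simplices contained in a single piece. These simplices compute the homology of $M$, so Lemma 4.1 extends the cochains, level by level.

We obtain a field $\tilde\phi_i$ that equals $\phi_i$ outside a ball. Thus $\tilde\phi_i\in\mathcal C$, and
$$E_m(\tilde\phi_i)\le E_m(\phi_i)-\mu_0+o(1).$$
This contradicts minimality. So $\mu$ has no atoms, and §6.1 gives a minimizer in $\mathcal C$.

### 6.4 Preservation of the topological type

Assume $\pi_{m-1}(K)=0$. It remains to show that two fields $\phi,\phi'$ which agree outside a ball are joined by a path. Enlarge the ball slightly to a closed ball $D$, and put $M'=M\setminus\operatorname{int}D$. On
$$Z=M\times\{0,1\}\ \cup\ M'\times[0,1],$$
prescribe $\phi$, $\phi'$ and the constant path on $M'$. We extend over $M\times[0,1]$ level by level, keeping the forms independent of $\tau$ near $Z$.

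At level zero, the map $\chi$ extends because $\pi_m(BK)=\pi_{m-1}(K)=0$. The connection extends by a partition of unity.

At level $j$, let $\tilde H$ interpolate between $H_j(\phi)$ and $H_j(\phi')$ by a cutoff function of $\tau$. Then $P_j-d\tilde H$ is closed and has compact support in the interior of the $(m+1)$-ball $D\times[0,1]$. Its degree is $k_j+1\le m$, so it has a compactly supported primitive. Adding this primitive to $\tilde H$ gives $\hat H_j$.

By excision, $H^l(M\times[0,1],Z)=0$ for $l\le m$. So Lemma 4.1 supplies the cochains. Hence $\mathcal C$ is a single topological type. ∎

## References

- [AKL] L. Alfonsi, H. Kim, W. Luciani, *Generalised symmetries and swampland-type constraints from charge quantisation via rational homotopy theory*, arXiv:2604.22656.
- [FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.
- [FSS] D. Fiorenza, H. Sati, U. Schreiber, *The Character Map in Non-abelian Cohomology*, World Scientific, 2023.
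- [Ga] A. Gastel, *Canonical gauges in higher gauge theory*, arXiv:1810.06278.
- [GHV] W. Greub, S. Halperin, R. Vanstone, *Connections, Curvature, and Cohomology III*, Academic Press, 1976.
- [Gi] G. Giotopoulos, *Higher groupoids of gauge potentials in higher gauge theories admitting weights*, arXiv:2611.03064.
- [GRSW] G. Gagliardo, D. Rist, C. Saemann, M. Wolf, *Adjusting higher Chern–Simons theory*, arXiv:2507.02082.
- [GST] G. Gagliardo, C. Saemann, R. Tellez-Dominguez, *Principal 3-bundles with adjusted connections*, arXiv:2505.13368.
- [HS] M. Hopkins, I. Singer, *Quadratic functions in geometry, topology, and M-theory*, J. Differential Geom. 70 (2005).
- [LW] M. Ludewig, K. Waldorf, *Classification of adjustments on central crossed modules*, arXiv:2510.19607.
- [Ma] F. Manin, *Plato's cave and differential forms*, Geom. Topol. 23 (2019).
- [Ri] T. Rivière, *The variations of Yang–Mills Lagrangian*, arXiv:1506.04554.
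- [RSW] D. Rist, C. Saemann, M. Wolf, *Explicit non-abelian gerbes with connections*, arXiv:2203.00092.
- [Sc] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Springer, 1995.
- [Se] S. Sedlacek, *A direct method for minimizing the Yang–Mills functional over 4-manifolds*, Comm. Math. Phys. 86 (1982).
- [Si] S. Sil, *Topology of weak G-bundles via Coulomb gauges in critical dimensions*, arXiv:1909.07308.
- [SS] C. Saemann, L. Schmidt, *Towards an M5-brane model II: metric string structures*, arXiv:1908.08086.
- [SSS1] H. Sati, U. Schreiber, J. Stasheff, *$L_\infty$-algebra connections and applications to String- and Chern–Simons n-transport*, arXiv:0801.3480.
- [SSS2] H. Sati, U. Schreiber, J. Stasheff, *Twisted differential String and Fivebrane structures*, Comm. Math. Phys. 315 (2012).
- [TD] R. Tellez-Dominguez, *Chern correspondence for higher principal bundles*, arXiv:2310.12738.
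- [Uh] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982).
- [Wa] K. Waldorf, *Adjusted connections on non-abelian bundle gerbes*, arXiv:2604.24513.
- [We] K. Wehrheim, *Uhlenbeck Compactness*, EMS, 2004.
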